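\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear]{natbib}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Who Gets Replaced by Artificial Intelligence?\\ A Short Proof for Teams of Any Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng, Dogan and Yildirim study a principal who can secretly put an artificial intelligence (AI) agent in the place of one member of a sequential team. They reach four conclusions. First, she randomizes. Second, she spares the middle worker and replaces the last worker at least as often as the first. Third, she leaves capacity idle exactly when a simple inequality on the technology holds. Fourth, wages weakly rise, keep their order, and move closer together. The last three conclusions are proved there for three workers. We give a short, self-contained proof of all four. One comparison of means yields randomization. The rest follows from one formula for the marginal cost of placing the AI in a given position, and three differences of that formula. The proof applies to every team size $n\ge3$. In particular, no worker other than the first and the last is ever replaced.

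\medskip
\noindent\textbf{Keywords:} \emph{Artificial intelligence, moral hazard, peer monitoring, sequential teams}

\noindent\textbf{JEL Codes:} \emph{D86, J31, M54, O33}
\end{abstract}

\section{Introduction}

When work passes from one employee to the next, automating one job changes the incentives in the others. A worker who expects his colleagues to give up after he shirks is cheap to motivate. An AI agent never gives up, so the chance that one sits further down the line makes him more expensive. \citet{cdy}, henceforth CDY, model this effect and ask where a scarce AI agent should go, whether it should always be used, and what it does to pay.

In this paper, we ask whether their answers have a simple common proof. By their main theorem we mean the four key results of their abstract, which are formalized in their Propositions 2--5 and Corollary 1. We prove these from the primitives of the model, along with the wage formula on which they rest (their Proposition 1) and the consequences for payoffs (their Proposition 6). Our Propositions 1--6 are numbered to match.

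The proof rests on two observations. First, a worker's wage is inversely proportional to the expected damage from his shirking, and the reciprocal is convex. A fair coin toss between the two ends of the line therefore beats every deterministic plan. Second, at any random plan, the marginal cost of a position is a sum of tangent lines to the curve $1/d$. Each such line lies below the curve, and the principal uses only positions of least marginal cost. Comparing the first position with a middle position, with the last position, and with no replacement then settles who is replaced and whether capacity is exhausted. The wage results can be read off from there.

This route removes the heaviest parts of the original proof. CDY rank the deterministic plans, exclude the middle worker by a finite exchange with two cases, and order the two end workers by a swap that requires an auxiliary inequality and a six-term polynomial identity. We need none of these computations. We also do not need the restriction to three workers that CDY impose from their Proposition 3 onward.

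Our debts to earlier work are as follows. The model and the statements for $n=3$ are due to CDY, who build on \citet{winter2006,winter2010}. Our proof of the wage formula is a condensed form of theirs. The idea of mixing the two ends and appealing to convexity is theirs, and so is the derivative in \eqref{eq:idle} for $n=3$. They also show, for every $n$, that worker $n-1$ is never replaced. Tangent bounds and the first-order condition on a simplex are standard tools \citep[e.g.,][]{boyd}. What we add is the use of these tools to reduce the analysis to three comparisons, and the resulting theorem for all $n$. We know of no other proof of CDY's theorem, and of no earlier characterization for larger teams.

The argument also relates to research on the value of keeping team members uninformed. \citet{halac} show that uncertainty about rank lowers the cost of implementing effort as the unique equilibrium. \citet{dutting} find that full transparency can be arbitrarily costly when efforts are complements, and \citet{ichihashi} study confidential random task assignment under peer monitoring. We use no result from these papers.

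Section~\ref{sec:model} recalls the model, and Section~\ref{sec:analysis} states the results. Section~\ref{sec:ext} draws two further consequences, and Section~\ref{sec:conc} concludes. Complete proofs are in the appendix.

\section{Model}\label{sec:model}

A principal (she) wants each of $n\ge3$ workers (he) to exert effort on a project. We call workers $2,\dots,n-1$ \emph{middle} workers.

\paragraph{Production, information, and contracts.}
Workers move in the order $1,\dots,n$. Each either works, at cost $c>0$, or shirks, at no cost. Worker $i\ge2$ first sees whether the task in position $i-1$ was performed. With $j$ tasks performed, the project succeeds with probability $p_j$, where $0\le p_0<\dots<p_n\le1$. Efforts are complements:
\begin{equation}\label{eq:comp}
p_j-p_{j-1}<p_{j+1}-p_j\qquad(1\le j\le n-1).
\end{equation}
Worker $i$ is risk neutral. He receives $w_i\ge0$ if the project succeeds and nothing otherwise.

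\paragraph{AI replacement.}
The principal has one AI agent, which always works and costs her $c$ when used. She puts it in position $k$ with probability $x_k\ge 0$, where $\bar x=x_1+\dots+x_n\le1$. We write $x_0=1-\bar x$. A \emph{replacement strategy} is thus a probability vector $x=(x_0,\dots,x_n)$ on \emph{states}: in state $k\ge1$ worker $k$ is replaced, and in state $0$ nobody is.

\paragraph{Timing.}
The principal announces $(x,w)$, the state is drawn in secret, and the tasks are undertaken in order. A worker who is called on to act knows that he has not been replaced. He cannot tell human effort from AI effort.

\subsection{Discussion of Model Setup}

This is CDY's baseline model with no added assumption. Equilibrium means perfect Bayesian equilibrium, and the principal needs only one equilibrium with full effort. The variants in their Sections 4.2--4.5, such as divisible tasks and star networks, are different models and are not treated here.

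\section{Analysis}\label{sec:analysis}

\begin{definition}
A pair $(x,w)$ is optimal if it minimizes $\sum_{i=1}^n[x_ic+(1-x_i)p_nw_i]$ among the pairs that admit an equilibrium in which every task is performed.
\end{definition}

\paragraph{Wages for a given replacement strategy.}
Put $g_j=p_n-p_j$, so that $p_n\ge g_0>g_1>\dots>g_{n-1}>0$. In the \emph{trigger profile}, worker 1 works and every other worker copies his predecessor. If worker $i$ deviates from this profile in state $k\ne i$, shirking spreads until it meets the AI or the end of the line. The success probability then falls by
\begin{equation}\label{eq:d}
d_{ik}=\begin{cases}g_{i-1}&\text{if }k<i,\\ g_{n-k+i}&\text{if }k>i.\end{cases}
\end{equation}
Note that $g_{n-1}\le d_{ik}\le g_{i-1}$. When $x_i<1$, the damage that worker $i$ expects from his own shirking is
\[
D_i=\frac{\sum_{k\ne i}x_kd_{ik}}{\sum_{k\ne i}x_k},
\]
where $k$ ranges over states, including $0$. In CDY's notation, $D_i=p_n-\zeta_i^x$.

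\begin{proposition}\label{p:wage}
Given $x$, the cheapest wages that induce full effort are $w_i=c/D_i$ for every $i$ with $x_i<1$. Under these wages the trigger profile is an equilibrium.
\end{proposition}

After dividing her cost by $cp_n$, the principal therefore minimizes
\begin{equation}\label{eq:C}
C(x)=\frac{\bar x}{p_n}+\sum_{i=1}^n\frac{1-x_i}{D_i},
\end{equation}
where the $i$th summand is $0$ if $x_i=1$.

\paragraph{The marginal cost of a position.}
Let $\varphi_i$ be the tangent line to the curve $1/d$ at $d=D_i$. For $d>0$,
\begin{equation}\label{eq:tan}
\varphi_i(d)=\frac{2D_i-d}{D_i^2}=\frac1d-\frac{(D_i-d)^2}{d\,D_i^2}\le\frac1d .
\end{equation}
Define
\begin{equation}\label{eq:M}
M_0=\sum_{i=1}^n\varphi_i(g_{i-1}),\qquad
M_k=\frac1{p_n}+\sum_{i=1}^{k-1}\varphi_i(g_{n-k+i})+\sum_{i=k+1}^n\varphi_i(g_{i-1})\quad(1\le k\le n).
\end{equation}
Thus $M_k$ is the cost of choosing state $k$ for sure, with each reciprocal $1/d_{ik}$ replaced by its tangent approximation.

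\begin{lemma}\label{l:marg}
An optimal strategy exists. If $x$ is optimal and $x_i<1$ for all $i\ge1$, then every state $k$ with $x_k>0$ satisfies $M_k=\min\{M_0,\dots,M_n\}$.
\end{lemma}

\subsection{Optimal Replacement Strategy}

From now on, $x^*$ is any optimal strategy and $w^*$ is the associated wage vector. All statements hold for every $n\ge3$.

\begin{proposition}\label{p:rand}
The principal randomizes: $x_i^*<1$ for every worker $i$, and $x_i^*>0$ for some worker $i$.
\end{proposition}

No deterministic plan costs less than replacing one of the two end workers, and these two plans cost the same. Mixing them leaves each middle worker unsure how far his shirking would spread, which lowers his expected wage. The proposition also ensures that Lemma~\ref{l:marg} applies at $x^*$.

\paragraph{Replacement risk by position.}
The next result comes from the differences $M_k-M_1$ and $M_1-M_n$.

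\begin{proposition}\label{p:pos}
No middle worker is replaced, and the last worker is strictly more exposed than the first: $x_2^*=\dots=x_{n-1}^*=0$ and $x_n^*>x_1^*\ge0$.
\end{proposition}

For $n=3$ this contains CDY's statement that $x_2^*=0$, $x_3^*>0$ and $x_3^*\ge x_1^*\ge x_2^*$.

\paragraph{Use of AI capacity.}
Whether capacity is exhausted depends on the remaining difference, $M_1-M_0$.

\begin{proposition}\label{p:idle}
Some capacity is left idle, $\bar x^*<1$, if and only if $p_1^2>p_0p_n$.
\end{proposition}

\paragraph{Wages and payoffs by position.}
Without AI, worker $i$ earns $w_i^0=c/g_{i-1}$. The new wages interlace the old ones.

\begin{proposition}\label{p:order}
Wages remain strictly increasing along the line. They rise for workers $1,\dots,n-1$ and do not change for worker $n$. More precisely,
\[
w_1^0<w_1^*\le w_2^0,\qquad w_i^0<w_i^*<w_{i+1}^0\quad(1<i<n),\qquad w_n^*=w_n^0 .
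\]
\end{proposition}

\begin{corollary}\label{c:gap}
Optimal adoption raises the average wage and strictly narrows the gap between the highest and the lowest wage.
\end{corollary}

Worker $i$'s expected payoff is $(1-x_i)(p_nw_i-c)$, which also reflects his risk of replacement.

\begin{proposition}\label{p:pay}
Relative to a team without AI, every middle worker gains and the last worker loses. The first worker gains for some technologies and loses for others.
\end{proposition}

\section{Extensions}\label{sec:ext}

\subsection{An Explicit Solution}

With three workers and full use of capacity, the equation $M_1=M_3$ says that the middle wage is the geometric mean of the other two.

\begin{proposition}\label{p:closed}
If $n=3$ and $p_1^2\le p_0p_3$, then
\[
x_1^*=\frac{\sqrt{g_2}}{\sqrt{g_1}+\sqrt{g_2}},\qquad x_3^*=1-x_1^*,\qquad
w^*=\Big(\frac c{g_1},\ \frac c{\sqrt{g_1g_2}},\ \frac c{g_2}\Big).
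\]
\end{proposition}

CDY obtain this formula while solving the O-ring case $p_j=\alpha^{3-j}$ in their Proposition 7. There it reads $x_1^*=1/(1+\sqrt{1+\alpha})$, which visibly decreases in $\alpha$.

\subsection{A First Worker Who Is Never Replaced}

CDY's informal summary describes both end workers as being at risk, whereas their Proposition 3 asserts only $x_1^*\ge0$. The weak inequality cannot be improved in general.

\begin{proposition}\label{p:first}
If $p_1^2\le p_0p_n$, then $x_1^*>0$. If $p_0=0$, then $x_1^*=0$.
\end{proposition}

\section{Conclusion}\label{sec:conc}

The four findings of CDY follow from the convexity of $1/d$ and a first-order condition, and they do not depend on the team having three members. Table~\ref{tab} lists the comparison that answers each question.

\begin{table}[h]
\centering
\caption{Summary of the Argument}\label{tab}
\smallskip
\begin{tabular}{lll}
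\toprule
Question & Comparison & Answer\\
\midrule
Is replacement random? & Coin toss against sure plans & Yes\\
Is a middle worker replaced? & $M_k-M_1$ & Never\\
Which end is more exposed? & $M_1-M_n$ & The last\\
Is capacity left idle? & $M_1-M_0$ & If and only if $p_1^2>p_0p_n$\\
What happens to wages? & $D_i$ against $g_{i-1}$ and $g_i$ & Same order, smaller gap\\
\bottomrule
\end{tabular}
\end{table}

\begin{thebibliography}{9}

\bibitem[Boyd and Vandenberghe(2004)]{boyd}
Boyd, S. and Vandenberghe, L. (2004). \emph{Convex Optimization}. Cambridge University Press.

\bibitem[Cheng et~al.(2025)]{cdy}
Cheng, X., Dogan, M., and Yildirim, P. (2025). Artificial intelligence in team dynamics: Who gets replaced and why? arXiv:2506.12337; also NBER Working Paper 34259. Statement numbers refer to the arXiv text.

\bibitem[D\"utting et~al.(2026)]{dutting}
D\"utting, P., Li, Y., Talgam-Cohen, I., and Wu, J. (2026). Transparency in team contracts. arXiv:2611.07494.

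\bibitem[Halac et~al.(2021)]{halac}
Halac, M., Lipnowski, E., and Rappoport, D. (2021). Rank uncertainty in organizations. \emph{American Economic Review}, 111(3):757--786.

\bibitem[Ichihashi et~al.(2026)]{ichihashi}
Ichihashi, S., Li, F., and Zou, D. (2026). Monitoring hierarchies in knowledge production. arXiv:2609.10499.

\bibitem[Winter(2006)]{winter2006}
Winter, E. (2006). Optimal incentives for sequential production processes. \emph{RAND Journal of Economics}, 37(2):376--390.

\bibitem[Winter(2010)]{winter2010}
Winter, E. (2010). Transparency and incentives among peers. \emph{RAND Journal of Economics}, 41(3):504--523.

\end{thebibliography}

\appendix
\section{Supporting Statements}

\begin{proof}[\textbf{Proof of Lemma~\ref{l:marg}}]
Let $y_i=\sum_{k\ne i}x_k$ and $R_i=\sum_{k\ne i}x_kd_{ik}$. The $i$th summand of \eqref{eq:C} is $y_i^2/R_i$. It lies between $0$ and $y_i/g_{n-1}$, so it is continuous even where $y_i=0$. Hence $C$ attains its minimum on the simplex.

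Where all $y_i$ are positive, regard $C=(x_1+\dots+x_n)/p_n+\sum_iy_i^2/R_i$ as a smooth function of the free variables $x_0,\dots,x_n$. The $i$th summand does not involve $x_i$, and for $k\ne i$,
\[
\frac{\partial}{\partial x_k}\frac{y_i^2}{R_i}=\frac2{D_i}-\frac{d_{ik}}{D_i^2}=\varphi_i(d_{ik}).
\]
So $\partial C/\partial x_k=M_k$. If $x_k>0$ and $M_j<M_k$, moving a little probability from state $k$ to state $j$ lowers $C$.
\end{proof}

\section{Proofs of Results}

\subsection{Proofs of Section~\ref{sec:analysis}}

\begin{proof}[\textbf{Proof of Proposition~\ref{p:wage}}]
Write $d_{ik}=p_n-p_{n-m_{ik}}$, where $m_{ik}=n-i+1$ for $k<i$ and $m_{ik}=k-i$ for $k>i$.

\emph{Necessity.} In any equilibrium with full effort, a worker who sees effort works. His signal is uninformative on the path, so worker $i$'s belief is $x$ conditioned on $k\ne i$. Suppose he shirks in state $k$. His predecessors have already worked, and if $k>i$, then the AI and everyone after it work too. At most $m_{ik}$ tasks are lost. He thus expects success to fall by at most $D_i$, and his effort requires $w_iD_i\ge c$.

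\emph{Sufficiency.} Let $w_i=c/D_i$ and let the others play the trigger profile. On the path, worker $i$ is indifferent. He can see shirking only if $x_{i-1}+x_i<1$. In that event, let him believe that worker $i-1$ was the first to shirk and that the state follows $x$ conditioned on $k\notin\{i-1,i\}$. In state $k$, his effort now raises success by $p_{n-1}-p_{n-1-m_{ik}}$, which is at most $d_{ik}$ by \eqref{eq:comp}. The newly excluded state $i-1$ has the largest damage, $g_{i-1}$, so excluding it cannot raise the mean of $d_{ik}$. His expected gain from effort is therefore at most $w_iD_i=c$, and shirking is optimal.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{p:rand}}]
Let $B=1/p_n+\sum_{j=1}^{n-1}1/g_j$. Replacing nobody costs $\sum_{j=0}^{n-1}1/g_j\ge B$, since $g_0\le p_n$. Replacing worker $k$ for sure costs
\[
\frac1{p_n}+\sum_{i=1}^{k-1}\frac1{g_{n-k+i}}+\sum_{i=k+1}^n\frac1{g_{i-1}}\ \ge\ B,
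\]
since $g_{n-k+i}\le g_i$. The strategy $x_1=x_n=\frac12$ costs
\[
\frac1{p_n}+\frac1{2g_1}+\sum_{i=2}^{n-1}\frac2{g_{i-1}+g_i}+\frac1{2g_{n-1}}\ <\ B,
\]
since $\frac2{a+b}<\frac1{2a}+\frac1{2b}$ for distinct $a,b>0$, and the sum is nonempty.
\end{proof}

In the remaining proofs we drop the star from $x^*$ and evaluate $D_i$, $\varphi_i$ and $M_k$ at this optimum.

\begin{proof}[\textbf{Proof of Proposition~\ref{p:pos}}]
\emph{Step 1: no middle worker is replaced.} Otherwise, let $k$ be the first middle position with $x_k>0$. By \eqref{eq:M},
\begin{equation}\label{eq:middle}
M_k-M_1=\sum_{i=1}^{k-1}\big[\varphi_i(g_{n-k+i})-\varphi_{i+1}(g_i)\big].
\end{equation}
We show that every bracket is positive. Fix a worker $i<k$ and put $h=g_{n-k+i}$. Then $0<h\le g_{i+1}$, because $i<k<n$. By the choice of $k$, each state $j\ne i$ with $x_j>0$ has $j<i$ or $j\ge k$, so \eqref{eq:d} gives $h\le D_i\le g_{i-1}$. Together with \eqref{eq:comp}, this yields
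\[
h-g_i\ \le\ D_i-g_i\ \le\ g_{i-1}-g_i\ <\ g_i-g_{i+1}\ \le\ g_i-h .
\]
Hence $(D_i-g_i)^2\le(g_i-h)^2<g_i(g_i-h)$, and by \eqref{eq:tan},
\[
\varphi_i(h)=\varphi_i(g_i)+\frac{g_i-h}{D_i^2}
=\frac1{g_i}+\frac{g_i(g_i-h)-(D_i-g_i)^2}{g_iD_i^2}
>\frac1{g_i}\ge\varphi_{i+1}(g_i).
\]
So $M_k>M_1$, contrary to Lemma~\ref{l:marg}.

\emph{Step 2: $x_n>x_1$.} Only the states $0$, $1$ and $n$ remain, so
\begin{equation}\label{eq:D}
D_1=\frac{x_0g_0+x_ng_1}{x_0+x_n},\qquad D_i=(1-x_n)g_{i-1}+x_ng_i\quad(1<i<n),\qquad D_n=g_{n-1}.
\end{equation}
Using $\varphi_n(g_{n-1})=1/g_{n-1}$ and $\varphi_1(g_1)\le1/g_1$, and then writing $1/g_{n-1}-1/g_1$ as a telescoping sum, we get
\begin{equation}\label{eq:ends}
M_1-M_n=\frac1{g_{n-1}}-\varphi_1(g_1)-\sum_{i=2}^{n-1}\frac{g_{i-1}-g_i}{D_i^2}
\ \ge\ \sum_{i=2}^{n-1}(g_{i-1}-g_i)\Big(\frac1{g_{i-1}g_i}-\frac1{D_i^2}\Big).
\end{equation}
If $x_n>\frac12$, then $x_n>x_1$ trivially. If $x_n\le\frac12$, then $D_i\ge\frac12(g_{i-1}+g_i)>\sqrt{g_{i-1}g_i}$ for $1<i<n$, so $M_1>M_n$. Lemma~\ref{l:marg} then gives $x_1=0$, and Proposition~\ref{p:rand} gives $x_n>0$.
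\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{p:idle}}]
Put $\zeta=p_n-D_1$. By \eqref{eq:D}, $\zeta=(x_0p_0+x_np_1)/(x_0+x_n)$, and by \eqref{eq:M},
\begin{equation}\label{eq:idle}
M_1-M_0=\frac1{p_n}-\frac{2D_1-(p_n-p_0)}{D_1^2}=\frac{\zeta^2-p_0p_n}{p_nD_1^2}.
\end{equation}
If $x_0>0$, then $M_0\le M_1$ and $0\le\zeta<p_1$, so $p_0p_n\le\zeta^2<p_1^2$. If $x_0=0$, then $x_1=1-x_n>0$, so $M_1\le M_0$. In this case $\zeta=p_1$, and therefore $p_1^2\le p_0p_n$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{p:order} and Corollary~\ref{c:gap}}]
Since $0<x_n<1$, \eqref{eq:D} gives $g_1\le D_1<g_0$, then $g_i<D_i<g_{i-1}$ for $1<i<n$, and $D_n=g_{n-1}$. Taking reciprocals gives the stated inequalities. The highest wage is unchanged and all the others rise, which proves the corollary.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{p:pay}}]
A middle worker is never replaced and is paid more. The last worker keeps the rent $p_nw_n^0-c=cp_{n-1}/g_{n-1}>0$, but now collects it only with probability $1-x_n<1$.

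If $p_0=0$, the first worker's payoff without AI is zero. With AI it is positive, since $w_1^*>w_1^0$ and $x_1<1$. If instead $n=3$ and $(p_0,p_1,p_2,p_3)=(0.74,\,0.75,\,0.84,\,1)$, then Proposition~\ref{p:closed}, proved below, gives $x_1=4/9$ and $w_1^*=4c$. His payoff falls from $37c/13$ to $5c/3$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:ext}}

\begin{proof}[\textbf{Proof of Proposition~\ref{p:closed}}]
By Propositions~\ref{p:rand}--\ref{p:idle}, $x_0=x_2=0$ and $x_1,x_3>0$. Thus $M_1=M_3$ and $D_1=g_1$, and the latter makes \eqref{eq:ends} an equality. Hence $\sqrt{g_1g_2}=D_2=x_1g_1+(1-x_1)g_2$, which determines $x_1$. The wages are $c/D_i$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{p:first}}]
If $p_1^2\le p_0p_n$, then $x_0=0$ by Proposition~\ref{p:idle}, so $x_1=1-x_n>0$. If $p_0=0$, then \eqref{eq:idle} is positive, because $x_n>0$ implies $\zeta>0$. Lemma~\ref{l:marg} then gives $x_1=0$.
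\end{proof}

\end{document}
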